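\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
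\newcommand{\tX}{\widetilde{\mathcal{X}}}
\newcommand{\tcY}{\widetilde{\mathcal{Y}}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\quo}{/\!/}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Hidden Weyl group symmetries and Clebsch--Gordan series]{Hidden Weyl group symmetries\\ and\\ the Clebsch--Gordan series of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cramp\'e, Poulain d'Andecy and Vinet found that the centraliser of the diagonal embedding of $U(sl(3))$ in $U(sl(3))^{\otimes 2}$ has a hidden symmetry of type $E_6$. Their result is extended, together with a converse, to the centraliser in $U(\g)$ of an arbitrary reductive subalgebra $\h$ of a semisimple Lie algebra $\g$. The structure constants of this centraliser are shown to be invariant polynomials of a Weyl group, evaluated at an affine function of the highest weights. This function is bijective exactly when no element of the group of $\h$ acts on $\g/\h$ as a bireflection, and the Weyl group is then given by an explicit rule. For the diagonal centraliser of any simple Lie algebra in any number of copies, the highest-weight specialisations are classified up to filtered isomorphism. Hidden symmetries occur only for three copies of $sl(2)$ and two copies of $sl(3)$, where the full symmetry groups are the automorphism groups of the root systems $D_4$ and $E_6$. No computer calculation is used.
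\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper explains the $E_6$ symmetry of the Clebsch--Gordan problem of $sl(3)$ and determines what replaces it for all other simple Lie algebras. Three algebras are involved:
\[\cU\ \rightsquigarrow\ Z\ \rightsquigarrow\ Z^{\lambda}\ .\]
Here $Z$ is the centraliser in $U(\g)$ of a reductive subalgebra $\h$, and $Z^\lambda$ is obtained by giving the Casimir elements of $\g$ and $\h$ their values on a pair $\lambda$ of highest weights. The algebra $\cU$ is the universal quantisation of the graded algebra shared by all the $Z^\lambda$. The principal example is the diagonal centraliser $Z_L(\s)$ of a simple Lie algebra $\s$ in $U(\s)^{\otimes L}$, which acts on the multiplicity spaces of $L$-fold tensor products.

Cramp\'e, Poulain d'Andecy and Vinet \cite{CPV} described $Z_2(sl(3))$ as the quotient of a Calabi--Yau algebra by a central element. They showed that the coefficients in the relations, as functions of three highest weights, are invariant under $W(E_6)$ and not merely under $W(A_2)^3$. The proofs rest on computer calculations. They noted the analogous $D_4$ symmetry of the Racah algebra $Z_3(sl(2))$, and asked for the structure and symmetries of the centralisers attached to multifold tensor products and to other subalgebra chains. We prove the following.

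\begin{itemize}
\item For every pair $\g\supset\h$, there are a Weyl group $\bW$ and an affine map $\xi$ such that the structure constants of $Z^\lambda$ are $\bW$-invariant polynomials in $\xi(\lambda)$. The $\bW$-orbit of $\xi(\lambda)$ is a complete invariant of the quantisation $Z^\lambda$ (Theorem \ref{thm-affine}).
\item The map $\xi$ is bijective if and only if no element of the group $H$ of $\h$ fixes a subspace of codimension exactly two in $\g/\h$. In that case $\bW$ acts linearly on the highest weights. Its reflections are those of the Weyl groups of $\g$ and $\h$, together with hidden reflections attached to the elements of a Cartan subalgebra of $\h$ which have rank four on $\g/\h$ (Theorem \ref{thm-rule}).
\item For all $\s$ and $L$, we determine when two specialisations of $Z_L(\s)$ are isomorphic as filtered algebras. The group of order $103680$ exhibited in \cite{CPV} is the complete answer for $Z_2(sl(3))$. Among the non-commutative diagonal centralisers, only this one and the Racah algebra have a hidden symmetry, and only these two have a complete intersection as graded algebra (Theorem \ref{thm-diag}).
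\end{itemize}

There is no restriction on the number of missing labels. When this number is one, we also recover a Calabi--Yau presentation of the form found in \cite{CPV} (Proposition \ref{prop-CY}).

Let us place these results among earlier ones. Knop \cite{Kn} proved that $Z$ is free over the algebra of Casimir elements. Losev \cite{Lo1} established normality for the fibres of invariant moment maps, and Panyushev studied the hypersurfaces which arise for one missing label (see \cite{Pa}). Relations for individual chains have been computed by several authors, see \cite{CLMZ} and its references, and the symmetries of the spectra for $Z_2(sl(3))$ are studied in \cite{CPV2}. For $\s=sl(N)$, the varieties behind $Z_L(\s)$ are quiver varieties of star-shaped quivers. This underlies the identification in \cite{ELOR} of the two exceptional algebras with spherical symplectic reflection algebras, and it gives another access to the group $\bW$ in type $A$ \cite{BCRSW,Wu}. Quivers are not available for a general $\s$ or a general chain, and we do not use them.

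Our tools are the deformation theory of symplectic singularities, due to Namikawa \cite{Na1,Na2} and Losev \cite{Lo2,Lo3}, and a partial resolution built from the flag varieties of $\g$ and $\h$. The quantities needed to apply this theory all turn out to be controlled by the ranks of elements of $H$ and $\h$ acting on $\g/\h$.

Section 2 constructs the partial resolution. Section 3 establishes the Weyl group symmetry for all pairs, and Section 4 computes the group. Diagonal centralisers are treated in Section 5 and Calabi--Yau presentations in Section 6. Section 7 indicates what is left open.

\section{Centralisers and their classical limit}

\subsection{Notations.}
Let $G$ be a complex semisimple group of adjoint type and $H\subset G$ a connected reductive subgroup, with Lie algebras $\g\supset\h$. We assume throughout that $\h$ contains no non-zero ideal of $\g$. Such an ideal would only add polynomial variables to the centraliser.

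The Killing form identifies $\g$ with $\g^*$ and gives a decomposition $\g=\h\oplus\m$. We write $x_\h$ for the component of $x\in\g$ in $\h$, and use superscripts for fixed points and centralisers. The subalgebra generated by $\m$ is an ideal whose orthogonal lies in $\h$, so it is $\g$. Hence $H$ acts faithfully on $\m$. For $y\in\h$ and $s\in H$ we set
\[\rk y=\dim\m-\dim\m^y\,,\qquad \rk s=\dim\m-\dim\m^s\ .\]
As $\m$ is an orthogonal representation, these numbers are even and positive for $y\neq0$, and for $s\neq1$ semisimple or unipotent.

Choose Cartan subalgebras $\ft_H\subset\ft_G$. Put $\fa=\ft_G^*\oplus\ft_H^*$ and $W=W_G\times W_H$. The reflection hyperplanes of $W$ are called \emph{root hyperplanes}, and the points outside them \emph{regular}. By the Harish-Chandra isomorphism, the tensor product of the centres of $U(\g)$ and $U(\h)$ is $R=\C[\fa]^W$. Thus $\lambda=(\lambda_G,\lambda_H)\in\fa$ is a pair of highest weights shifted by the half sums of positive roots, as in \cite{CPV}.

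\begin{definition}
The centraliser is the filtered $R$-algebra $Z=U(\g)^H$. Its specialisation at $\lambda\in\fa$ is $Z^\lambda=Z\otimes_R\C_\lambda$. The number of missing labels is $m=\frac12(\dim\m-\dim\fa)$.
\end{definition}

\subsection{The commutative family and its walls.}
We have $\gr Z=\C[\g]^H$. The symbols of the Casimir elements define a map $\pi:\g\to\fa/W$, which records the invariants of $x$ and of $x_\h$. Set
\[\cX=\g\times_{\fa/W}\fa\,,\qquad \cY=\cX\quo H\ .\]
Let $Y_\lambda$ be the scheme-theoretic fibre of $\cY\to\fa$ at $\lambda$, and let $Y=Y_0$.

\begin{lem}\label{lem-normal}
Outside a closed subset of codimension at least two in $\g$, we have $\h^x=0$ and $\pi$ is smooth at $x$. The schemes $\cX$ and $\cY$ are normal and irreducible.
\end{lem}
\begin{proof}
If $\h^x\neq0$, it contains an element $y\neq0$ which is semisimple or nilpotent. Such elements give finitely many subspaces $\g^y$ up to $H$-conjugacy, and
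\[\dim(H\g^y)\leq\dim\h-\dim\h^y+\dim\g^y=\dim\g-\rk y\leq\dim\g-2\ .\]
The locus where $x$ is not regular in $\g$, or $x_\h$ is not regular in $\h$, has codimension three. Elsewhere, by Kostant's criterion, the differentials of the two families of invariants span $\g^x$ and $\h^{x_\h}$. These subspaces meet trivially if $\h^x=0$, and $\pi$ is then smooth.

Being finite and flat over $\g$, the scheme $\cX$ is Cohen--Macaulay. It is smooth in codimension one by the above, hence normal. It is a cone, hence connected. Normality and irreducibility pass to $\cY$.
\end{proof}

The proof of the first assertion applies equally to a reductive $\g$, provided that $\h$ acts faithfully on $\m$. We shall use it in this form as well.

We identify cocharacters with elements of $\ft_H$. Let $\cN$ be the finite set of primitive cocharacters $\nu$ such that $\C\nu$ is an intersection of kernels of weights of $\ft_H$ in $\g$. For every cocharacter $\nu'\neq0$, there is $\nu\in\cN$ with $\g^{\nu'}\subset\g^\nu$. This $\nu$ is central in $\g^{\nu'}$, so it also fixes the Borel subalgebras of $\g$ and $\h$ fixed by $\nu'$.

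\begin{definition}
For $0\neq\nu\in\ft_H$, the $\nu$-walls are the hyperplanes
\begin{equation}\label{wall}
\langle\lambda_G,w\nu\rangle=\langle\lambda_H,w'\nu\rangle\,,\qquad (w,w')\in W\ .
\end{equation}
A wall is a $\nu$-wall with $\nu\in\cN$.
\end{definition}

A wall is never a root hyperplane. If $x\in\g^\nu$, the equality $(x,\nu)=(x_\h,\nu)$ shows that the points of $\fa$ above $\pi(x)$ lie on $\nu$-walls. By continuity, they lie on walls as soon as $\lim_{t\to0}\nu'(t)x$ exists for some non-trivial one-parameter subgroup $\nu'$ of $H$.

\subsection{A partial resolution.}
Let $\cB$ be the variety of pairs $(\fb,\fb')$ of Borel subalgebras of $\g$ and $\h$, with nilradicals $\n,\n'$. Define
\[\tX=\{(x,\fb,\fb')\in\g\times\cB\ |\ x\in\fb,\ x_\h\in\fb'\}\ .\]
The classes of $x$ modulo $\n$ and of $x_\h$ modulo $\n'$ give a map $\tX\to\fa$. Its fibre at $\lambda$ is the zero fibre of the moment map of $H$ on the cotangent bundle of $\cB$ twisted by $(\lambda_G,-\lambda_H)$. The map $\tX\to\cX$ is projective, and is an isomorphism above regular $\lambda$.

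Choose an ample $G\times H$-equivariant line bundle on $\cB$ such that each $\nu\in\cN$ acts non-trivially on its fibre at each $\nu$-fixed point. This only excludes finitely many hyperplanes of weights. No semistable point of $\tX$ is then fixed by a non-trivial torus, so all semistable points are stable, with finite stabilisers. We denote by $\tX^s$ their set, by $\tcY=\tX^s/H$ the quotient, which is projective over $\cY$, and by $\tY_\lambda$ its fibres, with $\tY=\tY_0$. By the Hilbert--Mumford criterion, $(x,\fb,\fb')$ is stable if no non-trivial one-parameter subgroup has a limit at $x$. In particular, $\tcY\to\cY$ is an isomorphism above the regular $\lambda$ which lie on no wall.

\begin{prop}\label{prop-res}
\emph{(i)} The map $\tX^s\to\fa$ is smooth, and each $\tY_\lambda$ is a symplectic orbifold of dimension $2m$. In the orbifold chart at a point, an element $s$ of the stabiliser fixes a subspace of codimension $\rk s$.

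\emph{(ii)} Each $Y_\lambda$ is an irreducible variety with symplectic singularities in the sense of \cite{Be}. The map $\tY_\lambda\to Y_\lambda$ is projective, birational and crepant, and $H^i(\tY_\lambda,\cO)=0$ for $i>0$.

\emph{(iii)} The algebras $\gr Z$ and $Z$ are free over $R$, and $\gr Z^\lambda=\C[Y]$ for all $\lambda$.
\end{prop}
\begin{proof}
A moment map is submersive at points with finite stabiliser. This gives the smoothness, and $\tY_\lambda$ is a Hamiltonian reduction of dimension $2\dim\cB-2\dim H=2m$. In the representation ring of a stabiliser, and up to trivial summands, the tangent space to the twisted cotangent bundle is $\g+\h$. The reduction subtracts $2\h$ and leaves $\m$. This proves (i).

The variety $\tcY$ is flat over $\fa$, so it is irreducible and birational to $\cY$. It has quotient singularities, and the relative symplectic form trivialises its canonical sheaf. The Grauert--Riemenschneider theorem and Lemma \ref{lem-normal} give $R\Gamma(\tcY,\cO)=\C[\cY]$. Therefore $R\Gamma(\tY_\lambda,\cO)$ is computed by the Koszul complex of $\C[\cY]$ for the equations of $\lambda$. The former has cohomology in degrees $\geq0$ and the latter in degrees $\leq0$. So the equations form a regular sequence, the higher cohomology vanishes, and $\C[\tY_\lambda]=\C[Y_\lambda]$.

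Taking $\lambda=0$, we see that the graded algebra $\C[\cY]$ is free over $\C[\fa]$. Hence $\C[\g]^H$ is free over $R$, and (iii) follows by lifting a homogeneous basis. Since $\tY$ is normal and $Y$ is a cone, $\C[Y]$ is a normal domain. So is $\C[Y_\lambda]$, whose graded algebra is $\C[Y]$. The map $\tY_\lambda\to Y_\lambda$ is thus a surjection with connected fibres between irreducible varieties of dimension $2m$, and it is birational. It is Poisson, and is an isomorphism outside a subset of codimension at least two in $Y_\lambda$. So the smooth locus of $Y_\lambda$ is symplectic and the map is crepant. Finally, symplectic orbifolds have symplectic singularities \cite{Be}, and hence so does $Y_\lambda$.
\end{proof}

\section{Highest-weight specialisations and Weyl group symmetry}

\subsection{Results on conical symplectic singularities.}
The variety $Y$ is a conical symplectic singularity whose bracket has degree $-1$. A \emph{quantisation} of $Y$ over a positively graded polynomial algebra $S$ is a filtered $S$-algebra $Q$, with $\gr Q$ commutative and free over $S$, together with a graded Poisson isomorphism $\gr Q/(S_{>0})\cong\C[Y]$. Isomorphisms of quantisations are required to induce the identity on $\C[Y]$. By Proposition \ref{prop-res}, $Z$ is a quantisation over $R$ and $Z^\lambda$ is a quantisation over $\C$.

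Recall that a variety with symplectic singularities is terminal if and only if its singular locus has codimension at least four (see \cite[\S2.2]{Lo3}). Recall also that a projective crepant birational morphism from a normal variety onto a $\Q$-factorial terminal variety is an isomorphism. Choose a $\Q$-factorial terminalisation $\rho:\hY\to\tY$ \cite[Proposition 2.1]{Lo3}. It is also one of $Y$. Put $\fP=H^2(\hY^{reg},\C)$. The \emph{Namikawa--Weyl group} $\bW$ of $Y$ is a finite reflection group of $\fP$ which preserves the rational cohomology. Its reflection hyperplanes will be called \emph{mirrors}. For a Kleinian singularity, $\bW$ is the Weyl group of the same type and $\fP$ is its reflection representation. We use the following results.

\begin{itemize}
\item[(F1)] There is a quantisation $\cU$ over $\C[\fP]^\bW$ such that every quantisation over $S$ is isomorphic to $\cU\otimes_{\C[\fP]^\bW}S$, for a unique filtered morphism $\C[\fP]^\bW\to S$. The algebra $\gr\cU$ defines the universal Poisson deformation of $Y$. Every Poisson derivation of $\C[Y]$ is Hamiltonian \cite{Na1,Na2}, \cite[\S2.5 and Proposition 3.5]{Lo2}. We write $\cU_\xi$ for the specialisation at $\xi\in\fP$.

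\item[(F2)] There is a sheaf of algebras $\hD$ on $\hY$, flat over $\C[[\fP,\hbar]]$ and deforming $\cO$, whose global sections form the completed Rees algebra of $\cU\otimes_{\C[\fP]^\bW}\C[\fP]$. Let $\hD_\xi$ be its specialisation at $\hbar\xi$. A line bundle $\cL$ on $\hY$ deforms to a $\hD_{\xi+c_1(\cL)}$--$\hD_\xi$-bimodule. The opposite algebra of $\cU_\xi$, seen as a quantisation through $(-1)^{\deg}$, is $\cU_{-\xi}$ \cite{BPW}, \cite[\S2.3 and \S3.2]{Lo3}.

\item[(F3)] The first-order Poisson deformations of a projective crepant partial resolution of $Y$ form a space of dimension $\dim\fP$ \cite{SM}.

\item[(F4)] The graded Poisson automorphisms of $Y$ act naturally on the cohomology group $\fP$ and normalise $\bW$. The induced action on $\fP/\bW$ is their action on Poisson deformations, and also their action on quantisations \cite[Propositions 3.30 and 3.31]{MMY}, \cite[\S3.7]{Lo2}.

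\item[(F5)] The fibre of the universal Poisson deformation at $\xi\in\fP$ is singular in codimension two if and only if $\xi$ lies on a mirror.
\end{itemize}

The last statement is read off the construction of $\bW$ in \cite[\S1]{Na2}. Near a point of a leaf of codimension two, the family over $\fP$ is the product of a smooth germ with a deformation of the transversal Kleinian singularity. The discriminant of this deformation is the union of the mirrors attached to the leaf. Moreover, a singular locus of codimension two in any fibre degenerates under $\C^*$ to a subvariety containing such a leaf.

\subsection{Quantisations of the partial resolution.}
For an integral weight $\chi\in\fa$, let $\cO(\chi)$ be the equivariant line bundle on $\cB$ of weight $(\chi_G,-\chi_H)$. Stabilisers in $\tX^s$ have bounded order. So there is a lattice $\Lambda$ spanning $\fa$ such that, for $\chi\in\Lambda$, the bundle $\cO(\chi)$ descends to a line bundle $\cL_\chi$ on $\tY$. We obtain a linear map
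\[\kappa:\fa\to\fP\,,\qquad \kappa(\chi)=c_1(\rho^*\cL_\chi)\ .\]

Let $D_\lambda$ be the usual sheaf of twisted differential operators on $\cB$, which receives $U(\g)\otimes U(\h)$ with central character $(\lambda_G,-\lambda_H)$. Microlocalise its Rees algebra on $T^*\cB$, restrict to the stable locus, divide by the left ideal generated by the diagonal copy of $\h$, and take $H$-invariants. As the moment map is submersive, the result is a sheaf $\cD_\lambda$ of flat $\C[[\hbar]]$-algebras deforming $\cO_{\tY}$. Applied to $\cO(\chi)\otimes D_0$, the same construction gives a $\cD_\chi$--$\cD_0$-bimodule deforming $\cL_\chi$.

Modulo the left ideal, $u\otimes1$ equals $1\otimes\check u$ for $u\in U(\h)$, where $\check u$ is the image of $u$ by the antipode. So $z\mapsto z\otimes1$ maps the completed Rees algebra of $Z^\lambda$ to $\Gamma(\tY,\cD_\lambda)$. This map is an isomorphism, since it is one modulo $\hbar$ by Proposition \ref{prop-res}.

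The next lemma allows us to pass from $\tY$ to $\hY$. Its proof adapts the dimension argument of \cite{Na1}.

\begin{lem}\label{lem-lift}
There are $N\geq1$ and $\xi_0\in\fP$ such that $\cD_0\cong\rho_*\hD_{\xi_0}$ as deformations of $\cO_{\tY}$ over $\C[[\hbar^{1/N}]]$. Moreover, if the completed Rees algebras of $\cU_\xi$ and $\cU_{\xi'}$ are isomorphic deformations of $\C[Y]$ over $\C[[\hbar^{1/N}]]$, then $\xi'\in\bW\xi$.
\end{lem}
\begin{proof}
Over a local Artinian $\C[[\hbar]]$-algebra, consider the flat associative deformations of $\cO_{\tY}$, or of $\C[Y]$, equipped with a Lie bracket which deforms the Poisson bracket, satisfies the Leibniz rule, and obeys $uv-vu=\hbar\{u,v\}$. Fibre products of such objects are again such objects. The tangent spaces of these two deformation functors are the spaces of first-order Poisson deformations, of dimension $d=\dim\fP$ by (F1) and (F3). By Schlessinger's theorem, the functors have hulls $S_{\tY}$ and $S_Y$, which are quotients of $\C[[\hbar,t_1,\dots,t_d]]$.

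Since Poisson derivations of $\C[Y]$ are Hamiltonian, induction on the length of the base shows that an automorphism of a deformation of $\C[Y]$ is a product of maps $\exp\{u,\cdot\}$. Such maps lift along surjections of bases, so $S_Y$ pro-represents its functor. The Rees algebra of $\cU$ gives a morphism $S_Y\to\C[[\fP/\bW,\hbar]]$. It is bijective on relative cotangent spaces by (F1), and is therefore an isomorphism. This proves the second assertion.

The sheaves $R^i\rho_*\cO$ and the groups $H^i(\tY,\cO)$ vanish for $i>0$. So taking global sections, and then the family $\rho_*\hD$, give morphisms
\[\C[[\fP/\bW,\hbar]]=S_Y\longrightarrow S_{\tY}\longrightarrow\C[[\fP,\hbar]]\]
whose composition is the inclusion. The second morphism is thus finite, and its image has dimension $d+1$. This forces it to be injective. By lying over, a point $S_{\tY}\to\C[[\hbar]]$ defining $\cD_0$ lifts to a point $\xi(\hbar)$ of $\fP$ with coefficients in some $\C[[\hbar^{1/N}]]$. Write $Z^0\cong\cU_{\xi_1}$. Then $\xi(\hbar)$ and $\hbar\xi_1$ have the same image in $\fP/\bW$, so $\xi(\hbar)=\hbar\xi_0$ with $\xi_0\in\bW\xi_1$.
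\end{proof}

\subsection{The symmetry of the centraliser.}

\begin{thm}\label{thm-affine}
For every pair $G\supset H$, there is an affine map $\xi:\fa\to\fP$, with linear part $\kappa$, such that $p\mapsto p\circ\xi$ sends $\C[\fP]^\bW$ into $R$ and
\[Z\cong\cU\otimes_{\C[\fP]^\bW}R\ .\]
In particular, $Z^\lambda$ has a finite presentation whose coefficients are $\bW$-invariant polynomials in $\xi(\lambda)$. The quantisations $Z^\lambda$ and $Z^\mu$ are isomorphic if and only if $\xi(\mu)\in\bW\xi(\lambda)$.
\end{thm}
\begin{proof}
By (F1), $Z$ is induced from $\cU$ by a polynomial map $F:\fa\to\fP/\bW$ which factors through $\fa/W$. Take $\xi_0$ as in Lemma \ref{lem-lift}, extend scalars to $\C[[\hbar^{1/N}]]$, and let $\chi\in\Lambda$.

We have two right $\cD_0$-modules deforming $\cL_\chi$. One was constructed above, and its sheaf of endomorphisms is $\cD_\chi$. The other is the direct image of the bimodule attached to $\rho^*\cL_\chi$ in (F2), and its sheaf of endomorphisms is $\rho_*\hD_{\xi_0+\kappa(\chi)}$. The two modules are isomorphic, because the successive obstructions lie in $H^1(\tY,\cO)=0$. Taking global endomorphisms and using Lemma \ref{lem-lift} again, we get
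\[F(\chi)=\bW\bigl(\xi_0+\kappa(\chi)\bigr)\ .\]
As $\Lambda$ is Zariski dense, this holds on $\fa$, and we put $\xi=\xi_0+\kappa$. The algebra $\cU$ is finitely presented over $\C[\fP]^\bW$, since $\gr\cU$ is commutative and finitely generated. The last assertion is the uniqueness in (F1).
\end{proof}

Passing to graded algebras, we see that $Y_\lambda$ is the fibre of the universal Poisson deformation at $\kappa(\lambda)$.

\section{The description of the Weyl group}

\subsection{The second cohomology of the partial resolution.}
For $y\in\h$, the Borel subalgebras of $\g$ containing $y$ form a subvariety of codimension $\frac12\dim Gy$ in the flag variety, by Steinberg's formula. The same holds for $\h$. Since $\dim Gy=\dim Hy+\rk y$, we get
\begin{equation}\label{incidence}
\dim\{(y',\fb,\fb')\ |\ y'\in Hy\cap\fb\cap\fb'\}=\dim\cB-\tfrac12\rk y\ .
\end{equation}

\begin{lem}\label{lem-H2}
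Assume that no cocharacter has rank $2$. Then the map $\fa\to H^2(\tY,\C)$, $\chi\mapsto c_1(\cL_\chi)$, is injective. It is surjective if and only if no nilpotent element of $\h$ has rank $2$.
\end{lem}
\begin{proof}
\emph{Step 1: the fibres of $\tX\to\fa$ have dimension at most $\dim\g-\dim\fa$.} Let $I=\{(y,\fb,\fb')\ |\ y\in\fb\cap\fb'\}$. Stratify $\ft_H$ according to the weights of $\m$ which vanish. The elements $y$ whose semisimple part is conjugate into a stratum of dimension $j$ form a $j$-parameter family of orbits. They satisfy $\rk y\geq2j$, as the weights of $\m$ span $\ft_H^*$ and come in opposite pairs. So $\dim I\leq\dim\cB$ by \eqref{incidence}. For fixed $\lambda,\fb,\fb'$, the possible $x$, if there are any, form a translate of $(\fb+\fb')^\perp$. Its dimension is
\[\dim\g-\dim\fa-\dim\cB+\dim(\fb\cap\fb')\ ,\]
and the claim follows.

\emph{Step 2: the unstable locus has dimension at most $\dim\g-2$.} At an unstable point, $x$ lies in $H\g_{\nu\geq0}$ for a cocharacter $\nu\neq0$, where $\g_{\nu\geq0}$ is the sum of the non-negative weight spaces. There are finitely many such sets, each of codimension at least $\frac12\rk\nu\geq2$ in $\g$. This suffices above regular $\lambda$, where $\tX\to\g$ has finite fibres. The other unstable points lie above the intersection of a wall with a root hyperplane, and Step 1 applies.

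\emph{Step 3.} The fibre of $\tX\to\cB$ is the vector space $(\n+\n')^\perp$, of dimension $\dim\g-\dim\cB+\dim(\n\cap\n')$. So $\tX$ restricts to a vector bundle $E$ over the open set $\cB^\circ$ where $\n\cap\n'=0$. Let $2e$ be the least rank of a non-zero nilpotent element of $\h$, with $e=\infty$ if there is none. By \eqref{incidence}, the triples $(y,\fb,\fb')$ with $0\neq y\in\n\cap\n'$ form a variety of dimension $\dim\cB-e$. Hence
\[\dim(\cB\setminus\cB^\circ)\leq\dim\cB-2\,,\qquad\dim(\tX\setminus E)=\dim\g-e\ .\]
Removing an invariant closed subset of codimension at least two from a smooth $H$-variety does not change the equivariant cohomology in degrees $1$ and $2$. For $E^s=E\cap\tX^s$, Step 2 therefore gives $H^1_H(E^s)=0$ and $H^2_H(E^s)=H^2_H(\cB)=\fa$, with complex coefficients. We obtain an exact sequence
\[0\to\C^k\to H^2_H(\tX^s)\to\fa\to0\ ,\]
split by the classes of the bundles $\cO(\chi)$, where $k$ is the number of divisors in $\tX^s\setminus E$. By Step 2 again, $k=0$ if and only if $e\geq2$.

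Finally, $H^2_H(\tX^s)=H^2(\tcY)$ because stabilisers are finite. Both $\tcY$ and $\tY$ are $\C^*$-equivariantly projective over cones, with the same fibre above the vertex, so $H^2(\tcY)=H^2(\tY)$.
\end{proof}

\subsection{The generic point of a wall.}
Call $\nu\in\cN$ \emph{admissible} if the annihilator of $\m^\nu$ in $\ft_H$ is $\C\nu$. The corresponding walls are also called admissible.

\begin{lem}\label{lem-wall}
Let $\lambda$ be a generic point of a linear hyperplane $\Pi\subset\fa$ which is not a root hyperplane. If $\Pi$ is not an admissible wall, then $\tY_\lambda\to Y_\lambda$ is an isomorphism. If $\Pi$ is a $\nu$-wall with $\nu$ admissible, this map is an isomorphism outside a non-empty closed subset of codimension $\rk\nu-2$ in $Y_\lambda$. Its fibres above generic points of this subset have dimension $\frac12\rk\nu-1$.
\end{lem}
\begin{proof}
For $\nu\in\cN$, let $\Sigma_\nu\subset\cY$ be the preimage of the image of $\g^\nu$ in $\g\quo H$. A point outside all the $\Sigma_\nu$ corresponds to a closed orbit with finite stabiliser. As $\lambda$ is regular, the map is an isomorphism above such points.

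The kernel $\mathfrak k$ of the action of $\h^\nu$ on $\m^\nu$ is a common ideal of $\g^\nu$ and $\h^\nu$ containing $\nu$. Write $\g^\nu=\mathfrak k\oplus\g_1$ and $\h^\nu=\mathfrak k\oplus\h_1$. The components of $x$ and $x_\h$ in $\mathfrak k$ agree, and Lemma \ref{lem-normal} applies to $\g_1\supset\h_1$. So the codimension of $\pi(\g^\nu)$ is the dimension of a Cartan subalgebra of $\mathfrak k$. If $\nu$ is not admissible, this is at least two, and $\Sigma_\nu$ does not meet $Y_\lambda$.

Let $\nu$ be admissible. Then $\mathfrak k=\C\nu$, and $\h^x=\C\nu$ for generic $x\in\g^\nu$. We use two theorems of Luna \cite{Lu}. Generic orbits in an orthogonal representation are closed. The map $\g^\nu\quo H^\nu\to\g\quo H$ is finite, and $Hx$ is closed when $H^\nu x$ is. Thus $\Sigma_\nu$ has pure dimension $\dim\m^\nu+1$, and its components, which are permuted transitively by $W$, dominate the $\nu$-walls. A wall determines $\nu$ up to sign and $W_H$. If $\Pi$ is a $\nu$-wall, we find
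\[\dim(\Sigma_\nu\cap Y_\lambda)=\dim\m^\nu+2-\dim\fa=2m-(\rk\nu-2)\ .\]
By the slice theorem, the fibre of $\g\to\g\quo H$ through a generic $x\in\g^\nu$ is
\begin{equation}\label{slice}
H\times_{H^x}\bigl(x+(N_+\cup N_-)\bigr)\ ,
\end{equation}
where $N_\pm$ are the parts of positive and negative $\nu$-weight in an $H^x$-stable complement of $[\h,x]$. Both have dimension $\frac12\rk\nu$. The stable points form an open subset of \eqref{slice}, which is non-empty since $\tY_\lambda\to Y_\lambda$ is surjective. Its quotient by $H$ has dimension $\frac12\rk\nu-1$.
\end{proof}

\subsection{The hidden reflections.}
A \emph{bireflection} is an element $s\in H$ with $\rk s=2$. By the Jordan decomposition, $H$ contains no bireflection if and only if all its non-trivial semisimple and unipotent elements have rank at least $4$. All non-zero elements of $\h$ then have rank at least $4$ as well.

\begin{thm}\label{thm-rule}
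The map $\xi:\fa\to\fP$ is bijective if and only if $H$ contains no bireflection. In that case $\xi$ is linear, and it identifies $\bW$ with a reflection group of $\fa$ containing $W$. The mirrors of $\bW$ are exactly the root hyperplanes and the hyperplanes
\[\langle\lambda_G,w\nu\rangle=\langle\lambda_H,w'\nu\rangle\,,\qquad (w,w')\in W,\quad\nu\in\ft_H,\quad\rk\nu=4\ .\]
If moreover no element of $\ft_H$ has rank $4$, then $\bW=W$ and $Z$ is the universal quantisation $\cU$.
\end{thm}
\begin{proof}
The restriction $H^2(\tY,\C)\to H^2(\tY^{reg},\C)$ is an isomorphism, as one sees in equivariant cohomology. It factors through $\fP$, so $H^2(\tY,\C)$ embeds in $\fP$.

\emph{Assume that there is no bireflection.} By Proposition \ref{prop-res}(i), each $\tY_\lambda$ is $\Q$-factorial and terminal. Hence $\hY=\tY$ and $\fP=H^2(\tY,\C)$, and $\kappa$ is bijective by Lemma \ref{lem-H2}.

The antipode identifies $Z^{-\lambda}$ with the opposite of $Z^\lambda$. By (F2), we get $\xi(-\lambda)\in-\bW\xi(\lambda)$ for all $\lambda$. As $\bW$ is finite, a single $w\in\bW$ satisfies $\kappa(\lambda)-\xi_0=w(\kappa(\lambda)+\xi_0)$ for all $\lambda$. Thus $w=1$ and $\xi_0=0$. In the same way, the equalities $Z^{w\lambda}=Z^\lambda$ for $w\in W$ give $W\subset\bW$.

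Let $\lambda$ be generic on a linear hyperplane $\Pi$ which is not a root hyperplane. A point of $Y_\lambda$ with a positive-dimensional fibre in $\tY_\lambda$ is singular, because the map is crepant. By Lemma \ref{lem-wall}, $Y_\lambda$ is therefore singular in codimension two exactly when $\Pi$ is a $\nu$-wall with $\nu$ admissible of rank $4$. Now any $\nu\in\ft_H$ of rank $4$ is proportional to an admissible cocharacter. Indeed, the annihilator of $\m^\nu$ in $\ft_H$ acts faithfully on $[\nu,\m]$ with weights $\pm\beta_1,\pm\beta_2$, and it would contain an element of rank $2$ if it had dimension two. The list of mirrors follows from (F5). If $\bW=W$, then $R=\C[\fP]^\bW$ and $Z\cong\cU$.

\emph{Assume that there is a bireflection.} We show that $\kappa$ is not bijective.

\emph{Case 1: some cocharacter $\nu$ has rank $2$.} We take $\nu$ primitive, and it is then admissible. For a linear subspace $\Pi\subset\fa$, the part $V_\Pi$ of $\tX^s$ above $\Pi$ is smooth. It is also connected, since $\C^*$ contracts $V_\Pi/H$ into $\tY$. Take for $\Pi$ a $\nu$-wall. In Lemma \ref{lem-wall}, the closed subset is the whole of $Y_\lambda$. By \eqref{slice}, after changing $\nu$ to $-\nu$ if necessary, a generic point of $V_\Pi$ is $H$-conjugate to one with $x\in\g_{\nu\geq0}$, and hence $x_\h\in\h_{\nu\geq0}$. Let $P\subset G$ and $P'\subset H$ be the corresponding parabolic subgroups.

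Above regular $\lambda$, a conjugate of $\g_{\nu\geq0}$ containing $x$ is determined by $(x,\fb)$ and by its position relative to $\fb$. The same holds for $\h_{\nu\geq0}$ and $(x_\h,\fb')$. There are finitely many relative positions and $V_\Pi$ is irreducible. So on the regular part of $V_\Pi$, we have two $H$-equivariant maps to $G/P$ which coincide. The first factors through $G/T_G$ and is defined by $(x,\fb)$. The second factors through $H/T_H\to H/P'\subset G/P$ and is defined by $(x_\h,\fb')$. Pull back along both maps the line bundle given by a non-trivial character of $P$. We find that $\cO(\chi)$ is equivariantly trivial on the regular part of $V_\Pi$, for some $\chi$ with $\chi_G\neq0$. The complement of this part is a union of reduced irreducible divisors $V_{\Pi'}$, each cut out by a linear form on $\Pi$. Hence $\cO(\chi)$ is equivariantly trivial on $V_\Pi$, and $\kappa(\chi)=0$.

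\emph{Case 2: no cocharacter has rank $2$, and there is a unipotent bireflection.} Its logarithm has rank $2$, so $\kappa$ is not surjective by Lemma \ref{lem-H2}.

\emph{Case 3: no cocharacter has rank $2$, and there is a bireflection $s\in T_H$.} The weights of $\m^s$ span $\ft_H^*$, since a non-zero cocharacter killing them would have rank $2$. So $\h^s$ acts faithfully on $\m^s$, and $\pi(\g^s)$ is dense by Lemma \ref{lem-normal}. For generic $\lambda$, the element $s$ thus lies in the stabiliser of a point of the orbifold $\tY_\lambda=Y_\lambda$. This variety is singular in codimension two by Proposition \ref{prop-res}(i). By (F5), $\kappa(\fa)$ is contained in a mirror.
\end{proof}

\begin{ex}
Three of the chains proposed in the conclusion of \cite{CPV} have no hidden reflection. For the principal embeddings $so(5)\supset so(3)$ and $G_2\supset so(3)$, the weights of $\m$ are $-3,\dots,3$ and $-5,\dots,5$. For the supermultiplet chain $sl(4)\supset so(4)=sl(2)\oplus sl(2)$, we have $\m=\C^3\otimes\C^3$, with non-zero weights $\pm a,\pm b,\pm a\pm b$. In each case, a non-trivial element of $T_H$ has rank at least $4$ and a non-zero element of $\h$ has rank at least $6$. Hence $\bW=W$ and $Z\cong\cU$.
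\end{ex}

\begin{ex}\label{ex-so}
Hidden reflections occur with any number of missing labels. Take $so(2k+2)\supset so(2k)\oplus so(2)$ with $k\geq2$, for which $m=k-1$. Here $\m=\C^{2k}\otimes\C^2$ has weights $\pm a_i\pm b$. Non-zero nilpotent elements have rank at least $4$. If an element of $T_H$ is trivial on $a_j+b$ and $a_j-b$ for some $j$, it takes equal values on $a_i+b$ and $a_i-b$ for all $i$. So there is no bireflection.

For $k\geq3$, the elements of rank $4$ in $\ft_H$ are the non-zero multiples of the coordinate vectors of $so(2k)$. The hidden mirrors are $\lambda_{G,i}=\pm\lambda_{H,j}$, and the symmetry $D_{k+1}\times D_k$ is enlarged to $D_{2k+1}$. For $k=2$, the four lines $\pm a_1=\pm a_2=b$ contribute $16$ further mirrors. The total is then $36$, and $\bW=W(E_6)$.
\end{ex}

\section{The diagonal centraliser in $L$ copies of a simple Lie algebra}

\subsection{Natural symmetries.}
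Let $\s$ be a simple Lie algebra of rank $r$, with Weyl group $W_\s$ and fundamental coweights $\omega_k^\vee$. Take $\g=\s^{\oplus L}$ and $\h=\s$ embedded diagonally, so that $Z=Z_L(\s)$ and $\m\cong\s^{\oplus(L-1)}$. We assume that $L\geq2$ and $(\s,L)\neq(sl(2),2)$, which only discards commutative polynomial algebras. Write $\lambda_G=(\lambda_1,\dots,\lambda_L)$ and $\lambda_0=-\lambda_H$.

As explained in \cite[\S4.2]{CPV} for $Z_2(sl(3))$, and by the same PBW argument in general, $Z_L(\s)$ is the algebra of invariants in the quotient of $U(\s)^{\otimes(L+1)}$ by the left ideal generated by the diagonal copy of $\s$. So $S_{L+1}$ acts by filtered automorphisms which permute $\lambda_0,\dots,\lambda_L$. The group $\mathrm{Out}(\s)$ of diagram automorphisms acts simultaneously on all factors. The natural symmetry group of the parameters is thus
\[\Gamma_0=W_\s^{L+1}\rtimes\bigl(S_{L+1}\times\mathrm{Out}(\s)\bigr)\ .\]
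It contains $-1$, and it acts absolutely irreducibly on $\fa$.

\subsection{The classification of the specialisations.}

\begin{thm}\label{thm-diag}
The map $\xi$ is a linear isomorphism. Two specialisations $Z_L(\s)^\lambda$ and $Z_L(\s)^\mu$ are isomorphic as quantisations if and only if $\mu\in\bW\lambda$, and as filtered algebras if and only if $\mu\in\Gamma\lambda$, where:
\[\begin{array}{c|c|c}
(\s,L) & \bW & \Gamma\\ \hline
(sl(2),3) & W(D_4) & \mathrm{Aut}(D_4),\ \text{of order }1152\\
(sl(3),2) & W(E_6) & \mathrm{Aut}(E_6),\ \text{of order }103680\\
\text{all other cases} & W_\s^{L+1} & \Gamma_0
\end{array}\]
In the last line, $Z_L(\s)$ is the universal quantisation $\cU$, and $\gr Z_L(\s)$ is not a complete intersection.
\end{thm}
\begin{proof}
\emph{The group $\bW$.} The rank of $s\in H$ is $L-1$ times the dimension of its conjugacy class. A non-trivial class in the adjoint simple group $H$ has dimension at least $2r$. So there is no bireflection, and Theorem \ref{thm-rule} applies. The admissible cocharacters are the conjugates of the $\omega_k^\vee$, with walls
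\begin{equation}\label{diagwall}
\sum_{i=0}^L\langle\lambda_i,w_i\omega_k^\vee\rangle=0\,,\qquad w_0,\dots,w_L\in W_\s\ .
\end{equation}
We have $\rk\omega_k^\vee=2(L-1)\dim(H/P_k)$, where $P_k$ is the corresponding maximal parabolic subgroup. This equals $4$ only for $H/P_k=\mathbb P^1$ with $L=3$, and for $H/P_k=\mathbb P^2$ with $L=2$. In all other cases, $\bW=W_\s^{L+1}$ and $Z\cong\cU$.

In the two exceptional cases $m=1$. So $Y$ is a Kleinian singularity, and $\bW$ is irreducible, simply laced, and of rank $\dim\fa$. For $(sl(2),3)$ it has rank $4$ and $4+8=12$ mirrors, so its type is $D_4$. For $(sl(3),2)$ it has rank $6$ and $9+27=36$ mirrors, so its type is $E_6$.

\emph{The group $\Gamma$.} Define $\Gamma\subset GL(\fa)$ as the group generated by $\bW$ and by the graded Poisson automorphisms of $Y$, acting as in (F4). These automorphisms form an algebraic group whose identity component acts trivially on cohomology. So $\Gamma$ is finite. It normalises $\bW$ and preserves the rational weights. A filtered isomorphism $Z^\lambda\to Z^\mu$ induces a graded Poisson automorphism of $\C[Y]$. By (F4) and Theorem \ref{thm-affine}, such an isomorphism exists if and only if $\mu\in\Gamma\lambda$.

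In particular $\Gamma_0\lambda\subset\Gamma\lambda$ for all $\lambda$, so $\Gamma_0\subset\Gamma$ by finiteness. By irreducibility of $\Gamma_0$, the group $\Gamma$ preserves the standard scalar product. It permutes the lines spanned by the roots of $\bW$. It cannot send the line of a long root to that of a short root, since $\sqrt2$ and $\sqrt3$ are irrational. So $\Gamma$ preserves the root system of $\bW$.

For $E_6$ we conclude from $\mathrm{Aut}(E_6)=\pm W(E_6)$ and $-1\in\Gamma_0$. For $D_4$, the group $\Gamma_0$ of signed permutations has index $3$ in $\mathrm{Aut}(D_4)$ and does not contain the reflections in the walls \eqref{diagwall}. Hence $\Gamma=\mathrm{Aut}(D_4)$.

Consider the other cases. Modulo $\Gamma_0$, an element $\gamma\in\Gamma$ is a tuple $(\sigma_0,\dots,\sigma_L)$ of diagram automorphisms. By Lemma \ref{lem-wall}, a linear hyperplane which is not a root hyperplane is one of \eqref{diagwall} if and only if the generic $Y_\lambda$ above it fails to be $\Q$-factorial and terminal. As $Y_{\gamma\lambda}\cong Y_\lambda$ by (F4), $\gamma$ permutes the walls \eqref{diagwall}. So for each $k$, the coweights $\sigma_0\omega_k^\vee,\dots,\sigma_L\omega_k^\vee$ are conjugate under $W_\s$. Being dominant, they are equal. Thus $\sigma_0=\dots=\sigma_L$ and $\gamma\in\Gamma_0$.

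\emph{Complete intersections.} Still in the non-exceptional cases, take $\lambda$ generic on a wall \eqref{diagwall}. As $\rk\omega_k^\vee\geq6$, Lemma \ref{lem-wall} shows that the singular locus of $Y_\lambda$ has codimension at least four. If $\gr Z$ were a complete intersection, so would be $Y_\lambda$, by flatness. A local complete intersection which is regular in codimension at most three is locally factorial \cite[XI, 3.14]{SGA}. Then $Y_\lambda$ would be $\Q$-factorial and terminal, and we have just seen that it is not.
\end{proof}

\begin{rem}
For $(sl(3),2)$, the weights $\lambda_1,\lambda_2,\lambda_H$ have coordinates $(m_1,m_2)$, $(m_1',m_2')$, $(m_1'',m_2'')$ in \cite{CPV}. The wall \eqref{diagwall} with $k=2$ and all $w_i=1$ reads
\[m_1''+2m_2''=(m_1+2m_2)+(m_1'+2m_2')\ .\]
This is the mirror of the root denoted there by $\alpha_3$, so the two actions of $W(E_6)$ coincide.
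\end{rem}

\begin{rem}
The quotient of a filtered algebra with polynomial graded algebra by one central element has a hypersurface as graded algebra. Hence no other non-commutative diagonal centraliser, with its natural filtration, has a presentation of the kind found in \cite{CPV}, whatever the number of generators. For $sl(N)$, the statement on complete intersections is due to Le Bruyn and Teranishi \cite{LT}.
\end{rem}

\section{One missing label and Calabi--Yau algebras}

We now show how Theorem \ref{thm-affine} gives back a Calabi--Yau presentation when $m=1$. Quotients of algebras with a potential by a central element were studied in \cite{EG}, and presentations of quantised Kleinian singularities of type $D$ are given in \cite{Bo,Le}.

\subsection{The presentation.}
For $m=1$, the surface $Y$ is a Kleinian singularity. It is not a plane, because its bracket has degree $-1$. We can write
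\[\C[Y]=\C[x_1,x_2,x_3]/(f)\,,\qquad f=\tfrac12x_3^2+g(x_1,x_2)\,,\qquad\{x_j,x_k\}=\partial_if\ ,\]
for cyclic permutations $(i,j,k)$. The degrees $d_i$ of the $x_i$ satisfy $d_3=d_1+d_2-1$, the degree of $f$ is $h=2d_3$, and:
\[\begin{array}{c|ccccc}
 & A_{2p-1} & D_n & E_6 & E_7 & E_8\\ \hline
g & x_2^2+x_1^{2p} & x_1x_2^2+x_1^{n-1} & x_2^3+x_1^4 & x_2^3+x_1^3x_2 & x_2^3+x_1^5\\
(d_1,d_2) & (1,p) & (2,n-2) & (3,4) & (4,6) & (6,10)
\end{array}\]
In types $D$ and $E$, the grading is unique. In type $A$, we have $uv=z^n$, where $z$ comes from an element of $\g^H$. The eigenvalues of $\{z,\cdot\}$ on each graded piece of $\C[\g]^H$ are symmetric about $0$ by self-duality. By freeness over $R$, the same holds on $\C[Y]$. This forces $\deg u=\deg v$, as in the table.

We use the notation $[\,\cdot\,]$ of \cite[\S2.2]{CPV} for cyclic words. The relations derived from a potential are its cyclic derivatives. Give $A,B,C$ the degrees $d_1,d_2,d_3$. A word in $A,B$ of degree at most $h$ contains at most one $A$ or at most one $B$, so its cyclic class is determined by its commutative image. Let $u_0=1,u_1,\dots,u_{n-1}$ be a monomial basis of $\C[x_1,x_2]/(\partial_1g,\partial_2g)$.

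\begin{prop}\label{prop-CY}
There are generators $a_0,\dots,a_{n-1}$ of $S=\C[\fP]^\bW$, with $\deg a_i=h-\deg u_i$, having the following property. The $S$-algebra $\cA$ derived from the potential
\[\Phi=[ABC]-[BAC]-\tfrac12[C^2]-[g(A,B)]-\sum_{i\geq1}a_i[u_i(A,B)]\]
has the basis $\{A^\alpha B^\beta C^\gamma\}$ and a central element $\Omega$ of degree $h$, without constant term, such that $\cU\cong\cA/(\Omega-a_0)$. A presentation of $Z$ is obtained by replacing each $a_i$ by $a_i\circ\xi\in R$.
\end{prop}
\begin{proof}
Call \emph{order} the degree computed with $S$ placed in degree $0$. The $\partial_if$ form a regular sequence, and their Koszul relations have order at least $h$. So for $e_i\in S[x_1,x_2,x_3]$,
\begin{equation}\label{syz}
\textstyle\sum_ie_i\,\partial_if=0\ \text{ and }\ \mathrm{ord}(e_i)<d_i\ \text{ for all } i\quad\Longrightarrow\quad e_1=e_2=e_3=0\ .
\end{equation}

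\emph{The basis.} Lift $x_1,x_2$ to $A_1=A$ and $A_2=B$ in $\cU$, and put $A_3=C=[A,B]$. The ordered monomials with $\gamma\leq1$ form an $S$-basis of $\cU$, and they include all ordered monomials of order $<h$. Expanding the commutators gives relations $r_i=[A_j,A_k]-P_i$ of degree $h+1-d_i$, where $P_i$ has leading term $\partial_if$ and $P_3=C$. Let $\cA$ be the algebra they define. The two reductions of $CBA$ have the same terms of order $\geq h$ and agree in $\cU$, so they are equal. By the diamond lemma, applied as in \cite[Proposition 2.1]{CPV}, the ordered monomials form a basis of $\cA$.

\emph{The central element.} The kernel of $\cA\to\cU$ is generated, both as a left ideal and as a right ideal, by one element $\Omega'=\Omega-a_0$ of degree $h$ with leading term $f$. So $a\Omega'=\Omega'\sigma(a)$ for an automorphism $\sigma$ which fixes $\Omega'$ and all leading terms. If $\sigma\neq1$, the leading part of $\sigma-1$ is a non-zero derivation of negative order killing $f$. This contradicts \eqref{syz}. Hence $\Omega$ is central.

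\emph{The potential.} In the free algebra, $J=\sum_i[A_i,r_i]$ has degree at most $h$ by the Jacobi identity. Reducing it to zero writes it as a sum of terms $ur_iv$ of degree at most $h$. Moving the letters of $u$ one by one to the right end, we get
\[J=\sum_i[A_i,s_i]+\sum_ir_ie_i\ ,\]
where $\deg e_i<d_i$, and $s_i$ is a combination of terms $ur_jv$ of degree $<\deg r_i$. Abelianising and taking leading terms, \eqref{syz} shows that each $e_i$ has zero commutative image. Words of degree $<d_3$ are powers of a single letter, so $e_i=0$. The relations $r_i'=r_i-s_i$ still define $\cA$, and $\sum_i[A_i,r_i']=0$. This means that $\sum_iA_ir_i'$ is invariant under cyclic rotation of words. Dividing each word by its length gives a potential with derivatives $r_i'$. This criterion for a potential is standard, see \cite{BT}.

As $r_3$ has minimal degree, $s_3=0$. So the potential is $[ABC]-[BAC]-\frac12[C^2]-[g']$, where $g'(A,B)$ has degree $h$ and leading term $g$. Modulo the $u_i$, a term of order $<h$ has the form $e_1\partial_1g+e_2\partial_2g$, with $e_1\in S$ and $e_2\in S[A]$. The substitution $A\mapsto A-e_1$, $B\mapsto B-e_2$ preserves $[A,B]$ and removes this term, up to terms of lower order. By descending induction we reach the stated form.

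\emph{The coefficients.} Let $\bar a_i$ be the symbols of the $a_i$ in degree $h-\deg u_i$. The bracket of $\gr\cA$ is the Jacobian bracket of $f'=f+\sum_{i\geq1}\bar a_iu_i$. The symbol of $\Omega$ differs from $f'$ by a Poisson central element of order $<h$ without constant term. This element vanishes, since its leading term would be central in $S\otimes\C[Y]$. So the universal Poisson deformation is $f'=\bar a_0$. For a Kleinian singularity it is the semi-universal deformation \cite[\S3]{Na1}. Hence the $\bar a_i$, and therefore the $a_i$, generate $S$.
\end{proof}

\subsection{Examples.}
The number $d_1$ is the first degree in which the Hilbert--Poincar\'e series of $\C[\g]^H$ and of $R$ differ. Counting invariants of low degree gives:
\[\begin{array}{l|l|l|c}
\g\supset\h & \C[\g]^H & R & \text{type}\\ \hline
sl(3)\supset so(3) & 1+2t^2+2t^3 & 1+2t^2+t^3 & E_6\\
so(5)\supset so(3)\oplus so(2) & 1+t+3t^2+4t^3 & 1+t+3t^2+3t^3 & E_6\\
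so(6)\supset so(4)\oplus so(2) & 1+t+4t^2+6t^3 & 1+t+4t^2+5t^3 & E_6\\
G_2\supset sl(3) & 1+2t^2+2t^3 & 1+2t^2+t^3 & E_6\\
so(7)\supset G_2 & 1+2t^2+5t^4 & 1+2t^2+4t^4 & E_7
\end{array}\]
The map $\xi$ of $Z_2(sl(3))$ is bijective. So for each of the first four chains, $Z^\lambda$ is isomorphic to the specialisation of $Z_2(sl(3))$ at three weights depending affinely on $\lambda$, and the explicit relations of \cite{CPV} present it. For the last chain, the relations are
\[\begin{array}{l}
[A,B]=C\,,\qquad [C,A]=3B^2+A^3+b_8A+b_{12}\,,\qquad\Omega=b_{18}\,,\\[0.5em]
{[B,C]}=A^2B+ABA+BA^2+b_2A^3+b_6A^2+b_8B+b_{10}A+b_{14}\,,
\end{array}\]
where the $b_i$, of degree $i$, are generators of the invariants of $W(E_7)$, evaluated at $\xi(\lambda)$.

\section{Conclusion}

The $E_6$ symmetry of the Clebsch--Gordan series of $sl(3)$ comes from the fact that a fundamental coweight has rank four in the adjoint representation. The same test gives the Weyl group of every diagonal centraliser, and of every chain without bireflections.

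Three points are not settled here. When $H$ contains a bireflection, Theorem \ref{thm-affine} provides $\bW$ and $\xi$, but we have no closed formula for them. The coefficients in the defining relations are shown to be invariant polynomials but are not computed, and explicit expressions like those of \cite{CPV} would be of interest in type $E_7$. Lastly, Theorem \ref{thm-diag} only concerns isomorphisms which respect the filtration.

\end{document}
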